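# A short proof of global existence for the conformal heat flow of harmonic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that Park's conformal heat flow exists for all time and develops no singularities. It uses linear elliptic and parabolic theory and a few integral estimates over the whole surface. It needs no local energy inequality, no ε-regularity theorem and no restart from a weak limit. Earlier proofs require the coupling constant $b$ to be large; ours covers every $b>0$. We also show that the flow does not smooth rough initial data, so $C^\infty$ regularity requires a smoothness assumption on the initial map.

## 1. Introduction

Let $(\Sigma,g_0)$ be a closed surface. Let $N\subset\mathbb R^L$ be a smooth, properly embedded submanifold without boundary whose second fundamental form satisfies $|A(X,X)|\le\Lambda|X|^2$. By Nash's theorem this includes every closed Riemannian manifold. We choose the sign of $A$ so that the tension field is $\tau(f)=\Delta f+A(f)(df,df)$. For $a,b>0$, the conformal heat flow of a map $f$ and a metric $e^{2u}g_0$ is

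$$
f_t=e^{-2u}\tau(f),\qquad u_t=b\,e^{-2u}|df|^2-a,\qquad f(0)=f_0,\quad u(0)=0. \tag{1}
$$

All norms and operators refer to $g_0$.

### Previous results

Park introduced (1) in [P1]. Its main theorem, modelled on Struwe's theorem [S] for the harmonic map flow, states that for $f_0\in W^{3,2}(\Sigma,N)$ there is a global weak solution that is smooth on $\Sigma\times(0,\infty)$ except at finitely many points. The proof assumes $b\ge C_N^2$, where $C_N$ bounds $A$, $DA$ and the curvature of $N$. It consists of:

- a contraction for the pair $(f,u)$ in high-order Sobolev spaces;
- local estimates for the second, third and fourth powers of $|f_t|$;
- local $W^{2,2}$ and $W^{2,3}$ estimates, leading to ε-regularity;
- Struwe's restarting procedure.

The strongest earlier result I know is [P2], where Park shows that there are no singular points when $b>2C_N^2+C_N$. That proof builds on the short-time existence and ε-regularity theorems of [P1].

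### Results

Write $Q_T=\Sigma\times[0,T]$. Let $\mathcal W_T$ be the space of maps $h$ with $h,dh,\nabla^2h,h_t\in L^8(Q_T)$. Recall that $W^{3,2}(\Sigma)\subset W^{2,8}(\Sigma)$.

**Theorem 1.** *Let $a,b>0$ be arbitrary, and let $f_0\in W^{3,2}(\Sigma,N)$, or merely $f_0\in W^{2,8}(\Sigma,N)$. Then (1) has a unique solution on $\Sigma\times[0,\infty)$ such that $f\in\mathcal W_T$ for every $T$ and $u,u_t$ are continuous. Its energy is nonincreasing. Moreover:*

1. *It is a classical solution at every point of $\Sigma\times(0,\infty)$.*
2. *If $f_0$ is smooth on an open set $U$, then $(f,u)$ is smooth on $U\times[0,\infty)$. In particular, for smooth $f_0$ it is smooth on all of $\Sigma\times[0,\infty)$.*

By a *weak solution* we mean, as in [P2], a solution with $f,u\in W^{1,2}_{\rm loc}(\Sigma\times[0,\infty))$. The solution in Theorem 1 is one, by formula (3) below.

One point in the statement of [P1] needs correcting. The theorem there allows $f_0\in W^{3,2}$, but the introduction assumes that $f_0$ is smooth, and the final proof treats only smooth $f_0$. For smooth $f_0$, Theorem 1 gives the full conclusion with an empty exceptional set. For general $f_0\in W^{3,2}$, it gives a global weak solution that is classical for $t>0$, again with no exceptional points. In that generality "classical" cannot be replaced by "$C^\infty$":

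**Proposition 2.** *Let $\Sigma=(\mathbb R/2\pi\mathbb Z)^2$, $N=S^1$ and*
$$f_0(x,y)=\exp\big(i(\sin x+|\sin x|^3)\big)\in W^{3,\infty}.$$
*For any $a,b>0$, no weak solution of (1) whose energy is bounded by that of $f_0$ is $C^\infty$ on the complement of a finite subset of $\Sigma\times(0,\infty)$.*

### What is new

The first simplification is in the local theory. After a change of time, the conformal factor is an explicit increasing function of time, and short-time existence is a single contraction for $f$ (§2).

The second is Lemma 5. With a suitable choice of exponents, one elliptic estimate and the energy identity control every $L^q$ norm of the conformal factor. This replaces all the local estimates of [P1]. It completes the proof for $b\ge\Lambda^2$, which contains the range treated in [P1, P2] (§3).

Section 4 removes the restriction on $b$ by a reverse Hölder inequality for the energy dissipation. Section 5 proves Proposition 2 and is not used in the proof of Theorem 1. To my knowledge, both the extension to all $b>0$ and Proposition 2 are new.

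No result of [P1, P2] is used, but two ideas come from [P1]: differentiating the dissipation in time, and combining an elliptic estimate with Gronwall's inequality for the conformal factor. The projection argument in Lemma 4 and the chord estimate (9) are standard in harmonic map theory (for the former see [LW]). The hole-filling device is due to Widman [W].

### Standard tools

We write $\|\cdot\|_p$ for the norm of $L^p(\Sigma)$. We use the Sobolev and Gagliardo–Nirenberg inequalities, and the Calderón–Zygmund estimate $\|dh\|_{W^{1,p}}\le C\|\Delta h\|_p$ for $1<p<\infty$.

Fix $\gamma=1/4$, and let $\mathcal C^{s}$ denote the parabolic Hölder space $C^{s,s/2}$. We use the following linear facts from [LSU, Chapters II–IV], which pass to $\Sigma$ by a partition of unity.

**(L1)** $\mathcal W_T\subset\mathcal C^{1+\gamma}(Q_T)$ continuously.

**(L2)** If $w>0$ is continuous on $Q_T$, $F\in L^8(Q_T)$ and $h_0\in W^{2,8}$, then
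$$wh_t-\Delta h=F,\qquad h(0)=h_0$$
has a unique solution in $\mathcal W_T$. It depends boundedly on $(F,h_0)$.

**(L3)** Suppose in addition that $w,F$ are locally $\mathcal C^{k+\gamma}$ on a relatively open set $O\subset Q_T$, and that $h_0$ is locally $C^{k+2+\gamma}$ on $O\cap\{t=0\}$. Then $h$ is locally $\mathcal C^{k+2+\gamma}$ on $O$. For $O'\Subset O\subset\Sigma\times(0,T]$ there is the interior estimate
$$\|h\|_{\mathcal C^{2+\gamma}(O')}\le C\big(\|h\|_{L^\infty(O)}+\|F\|_{\mathcal C^\gamma(O)}\big).$$
This estimate persists if lower-order terms with matrix coefficients in $\mathcal C^\gamma$ are added. The constant depends on the coefficients only through $\inf w$ and their $\mathcal C^\gamma$ norms.

## 2. Reduction and short-time existence

Put $\beta=2b$, $w=e^{2u+2at}$ and $s=(e^{2at}-1)/(2a)$. The map $t\mapsto s$ is a diffeomorphism of $[0,\infty)$, and $\partial_t=e^{2at}\partial_s$. After renaming $s$ as $t$, system (1) becomes

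$$
wf_t=\Delta f+A(f)(df,df),\qquad w_t=\beta|df|^2, \tag{2}
$$

with $f(0)=f_0$ and $w(0)=1$. Thus

$$
w(t)=1+\beta\int_0^t|df|^2. \tag{3}
$$

In particular, $w\ge1$ and $w$ is nondecreasing in time. It suffices to prove Theorem 1 for (2). A *solution on $[0,T]$* means one with $f\in\mathcal W_T$ taking values in $N$.

**Lemma 3 (regularity).** *For a solution on $[0,T]$, both $f$ and $f_t$ are locally $\mathcal C^{2+\gamma}$ on $\Sigma\times(0,T]$. If $f_0$ is smooth on $U$, then $f$ and $w$ are smooth on $U\times[0,T]$.*

*Proof.* By (L1) and (3), the functions $w$, $w_t$ and $A(f)(df,df)$ lie in $\mathcal C^\gamma(Q_T)$. So (L3) gives the assertion for $f$.

Fix $t_1>0$. For small $\varepsilon$, the difference quotients $v^\varepsilon=(f(t)-f(t-\varepsilon))/\varepsilon$ are uniformly bounded on $\Sigma\times[t_1,T]$. They solve
$$
wv^\varepsilon_t-\Delta v^\varepsilon=B_1^\varepsilon\, dv^\varepsilon+B_0^\varepsilon v^\varepsilon-\frac{w(t)-w(t-\varepsilon)}{\varepsilon}f_t(t-\varepsilon),
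$$
where the $B_i^\varepsilon$ come from the mean value formula for $A(f)(df,df)$. The $B_i^\varepsilon$ and the last term are uniformly bounded in $\mathcal C^\gamma$. The interior estimate gives the assertion for $f_t$.

Finally, suppose $f_0$ is smooth on $U$ and $f$ is locally $\mathcal C^{k+1+\gamma}$ on $U\times[0,T]$. Then $A(f)(df,df)$ and, by (3), $w$ are locally $\mathcal C^{k+\gamma}$ there. By (L3), $f$ is locally $\mathcal C^{k+2+\gamma}$. Induction from $k=0$ finishes the proof. ∎

**Lemma 4 (short-time existence).** *Let $f_0\in W^{2,8}(\Sigma,N)$ and let $w_0\ge1$ be continuous. Then (2) has a solution with data $(f_0,w_0)$ on some interval $[0,T]$. Any two such solutions agree for a short time.*

*Proof.* Let $\pi:\mathbb R^L\to\mathbb R^L$ be smooth and equal to the nearest-point projection near $N$. Extend $A$ by $A=-D^2\pi$. For $f=f_0+h$, the problem is
$$
w_0h_t-\Delta h=G(h):=\Delta f_0+A(f)(df,df)-\beta h_t\int_0^t|df|^2,\qquad h(0)=0.
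$$
Let $T\le1$, and let $B$ be the closed unit ball of $\{h\in\mathcal W_T:h(0)=0\}$. On this space (L1) gives $\sup_{Q_T}(|h|+|dh|)\le C\|h\|_{\mathcal W_T}$. By (L2), the solution operator $S:L^8(Q_T)\to\mathcal W_T$ of $w_0\partial_t-\Delta$ with zero initial value is bounded. Both constants are independent of $T\le 1$: extend $h$ by zero to negative times, and extend the right-hand side by zero to later times.

Hence, for $h,\tilde h\in B$,
$$
\|G(0)\|_{L^8(Q_T)}\le CT^{1/8},\qquad
\|G(h)-G(\tilde h)\|_{L^8(Q_T)}\le C(T^{1/8}+T)\|h-\tilde h\|_{\mathcal W_T}.
$$
The factor $T^{1/8}$ in the second bound comes from estimating the $A$ term in $L^\infty$, and the factor $T$ from the time integral. For small $T$, the map $S\circ G$ is therefore a contraction of $B$. This gives existence. It also gives uniqueness, since any solution has $h\in B$ on a short enough interval.

It remains to see that $f$ takes values in $N$. Shrink $T$ so that $f$ stays near $N$, and put $\rho=f-\pi(f)$. The chain rule gives
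$$w\rho_t-\Delta\rho=D\pi(f)\big[D^2\pi(f)(df,df)\big].$$
The right side is tangent to $N$ at $\pi(f)$, so it is orthogonal to $\rho$. Thus
$$\frac d{dt}\int w|\rho|^2=\int w_t|\rho|^2-2\int|d\rho|^2\le C\int w|\rho|^2.$$
Since $\rho(0)=0$, we get $\rho=0$. ∎

By Lemma 3, a solution on $[0,T]$ has $f(t)\in C^2$ for $0<t\le T$, so Lemma 4 can be applied again at any such time. Hence solutions are unique, and every solution on a closed interval extends further.

Let $[0,T)$ be the maximal interval of existence. To prove Theorem 1, **we assume $T<\infty$ and derive a contradiction.** From now on, constants may depend on the solution, on $T$ and on the exponents, but not on $t<T$.

## 3. Global existence for $b\ge\Lambda^2$

Everything in this section except its last paragraph holds for all $b>0$. Put
$$v=f_t,\qquad E(t)=\tfrac12\int_\Sigma|df|^2,\qquad D(t)=\int_\Sigma w|v|^2.$$
Since $A(df,df)\perp v$, multiplying (2) by $v$ gives

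$$
E'=-D,\qquad \int_0^T\|v\|_2^2\,dt\le\int_0^TD\,dt\le E(0). \tag{4}
$$

Next differentiate (2) in time, as Lemma 3 permits, and multiply by $v$. We have
$$(wv)_t\cdot v=\tfrac12(w|v|^2)_t+\tfrac\beta2|df|^2|v|^2.$$
Since $A(df,df)\cdot v=0$ and the normal part of $v_t$ is $-A(v,v)$, we also have
$$\partial_t[A(df,df)]\cdot v=-A(df,df)\cdot v_t=A(df,df)\cdot A(v,v).$$
Integration over $\Sigma$ gives

$$
D'+2\|dv\|_2^2\le(2\Lambda^2-\beta)\int_\Sigma|df|^2|v|^2. \tag{5}
$$

**Lemma 5.** *Suppose that $f(t)$ converges in $W^{1,2}$ as $t\uparrow T$. Then for every $q\in[2,\infty)$ and $0<t<T$,*

$$
\|w\|_q\le C,\qquad \|df\|_{2q}^2\le C(1+D). \tag{6}
$$

*Proof.* Define $p\in(1,2)$ by $\frac1p=\frac12+\frac1{2q}$. The Sobolev and Calderón–Zygmund inequalities give $\|df\|_{2q}\le C_q\|\Delta f\|_p$. For any fixed $t_0<T$, equation (2) and Hölder's inequality give
$$
\|\Delta f\|_p\le\|w\|_q^{1/2}D^{1/2}+\Lambda\|df\|_{2q}\|df-df(t_0)\|_2+\Lambda\|df\|_2\|df(t_0)\|_{2q}.
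$$
Choose $t_0$ so that $C_q\Lambda\|df(t)-df(t_0)\|_2\le\frac12$ for $t\ge t_0$. The middle term can then be absorbed, and the last term is bounded by (4). Thus

$$
\|df\|_{2q}^2\le C(1+D\|w\|_q) \tag{7}
$$

for $t\ge t_0$. This also holds for $t\le t_0$, where $df$ is bounded. By (3),
$$\|w(t)\|_q\le C+\beta\int_0^t\|df\|_{2q}^2\le C+C\int_0^tD\,\|w\|_q.$$
Since $D$ is integrable, Gronwall's inequality bounds $\|w\|_q$. Then (7) gives (6). ∎

**Lemma 6.** *The following bound contradicts the maximality of $T$:*

$$
\sup_{[T/2,T)}D+\int_{T/2}^T\|dv\|_2^2\,dt<\infty. \tag{8}
$$

*Proof.* By (4) and (8), $f_t\in L^2(T/2,T;W^{1,2})$. So $f(t)$ converges in $W^{1,2}$. By Lemma 5 and (8), $w(t)$ and $df(t)$ are bounded in every $L^q$ with $q<\infty$. Hence
$$
\|df\|_\infty\le C\|\Delta f\|_4\le C\big(\|w\|_8\|v\|_8+\|df\|_8^2\big)\le C\big(1+\|v\|_{W^{1,2}}\big).
$$
It follows that $\int_0^T\|df\|_\infty^2\,dt<\infty$. By (3), $w$ extends continuously to $Q_T$.

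Also $F=A(f)(df,df)$ lies in $L^8(Q_T)$. By (L2), the linear problem $wh_t-\Delta h=F$, $h(0)=f_0$ has a solution $h\in\mathcal W_T$. Uniqueness on shorter intervals gives $h=f$. Since $N$ is closed, $f$ is a solution on $[0,T]$, and so it extends beyond $T$. ∎

If $b\ge\Lambda^2$, the right side of (5) is nonpositive, and (8) follows by integration. **This proves Theorem 1 for $b\ge\Lambda^2$**, and so for every $b$ treated in [P1, P2].

## 4. Global existence for every $b>0$

We now prove (8) without a sign in (5). Put $\delta(r)=\int_{T-r}^TD\,dt$.

**Lemma 7.** *The maps $f(t)$ converge in $W^{1,2}$ as $t\uparrow T$. Moreover, $\delta(r)\le Cr^\alpha$ for some $\alpha\in(0,1)$.*

*Proof.* A unit-speed geodesic of $N$ has acceleration at most $\Lambda$ in $\mathbb R^L$. Taylor's formula along a minimizing geodesic therefore gives, for $y,y'$ in the same component of $N$,

$$
|\nu\cdot(y-y')|\le\tfrac\Lambda2|\nu|\operatorname{dist}_N(y,y')^2\qquad\text{whenever }\nu\perp T_yN. \tag{9}
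$$

Fix $0<t_0<s<T$. For $t\in[t_0,s]$, put
$$h(t)=f(t)-f(s),\qquad \ell(t)=\int_t^s|v(t')|\,dt'.$$
Pointwise on $\Sigma$ we have $|h|\le\operatorname{dist}_N(f(t),f(s))\le\ell$. Multiply (2) by $h$, and use (9) and $w_t=\beta|df|^2$:
$$
\begin{aligned}
E(t)-E(s)+\tfrac12\|dh\|_2^2
&=\int_\Sigma\langle df,dh\rangle
=\int_\Sigma\big(A(df,df)-wv\big)\cdot h\\
&\le\int_\Sigma\Big(\frac{\Lambda^2}{2\beta}w_t\ell^2+w|v|\ell\Big).
\end{aligned}
$$

We integrate this over $t\in[t_0,s]$. Since $\ell(s)=0$ and $\ell_t=-|v|$, integration by parts in time gives
$$\int_{t_0}^sw_t\ell^2\,dt\le2\int_{t_0}^sw|v|\ell\,dt.$$
Since $w$ is nondecreasing, Cauchy–Schwarz gives $\int_\Sigma w(t)|v(t)||v(t')|\le\sqrt{D(t)D(t')}$ for $t\le t'$. Hence
$$\int_{t_0}^s\!\int_\Sigma w|v|\ell\le\frac12\Big(\int_{t_0}^s\sqrt D\Big)^2.$$
With $K=1+\Lambda^2/\beta$, we obtain
$$
\int_{t_0}^s\Big(2\big(E(t)-E(s)\big)+\|df(t)-df(s)\|_2^2\Big)dt\le K\Big(\int_{t_0}^s\sqrt D\Big)^2.
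$$

By (4), as $s\uparrow T$ the maps $f(s)$ converge to some $f_T$ in $L^2$ and weakly in $W^{1,2}$. Take $t_0=T-r$. Weak lower semicontinuity and Fatou's lemma give

$$
\int_{T-r}^T\Big(2\delta(T-t)+\|df(t)-df_T\|_2^2\Big)dt\le K\Big(\int_{T-r}^T\sqrt D\Big)^2. \tag{10}
$$

*Convergence.* The right side of (10) is at most $Kr\delta(r)=o(r)$. So $df(t_j)\to df_T$ in $L^2$ along some sequence $t_j\uparrow T$. As $E$ is monotone, $E(t)\to\frac12\|df_T\|_2^2$. Together with weak convergence, this gives $f(t)\to f_T$ in $W^{1,2}$.

*Decay.* Let $0<\sigma<1$. The left side of (10) is at least $2(1-\sigma)r\,\delta(\sigma r)$. On the right, split the integral at $T-\sigma r$ and apply Cauchy–Schwarz to each part. This gives
$$
2(1-\sigma)r\,\delta(\sigma r)\le2Kr\big(\delta(r)-\delta(\sigma r)\big)+2K\sigma r\,\delta(\sigma r).
$$
For $\sigma=1/(2K+2)$ it becomes
$$\delta(\sigma r)\le\frac K{K+1/2}\,\delta(r).$$
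Define $\alpha\in(0,1)$ by $\sigma^\alpha=K/(K+\frac12)$. Iteration and the monotonicity of $\delta$ give $\delta(r)\le Cr^\alpha$. ∎

**Proof of Theorem 1.** By Lemma 7, the bounds (6) hold. Fix $q>\max(2,1/\alpha)$, let $q'=q/(q-1)$, and put $Y=1+D$. The Gagliardo–Nirenberg inequality reads $\|v\|_{2q'}\le C\|v\|_2^{1/q'}\|v\|_{W^{1,2}}^{1/q}$. With (6) and $\|v\|_2^2\le Y$, it gives
$$
\int_\Sigma|df|^2|v|^2\le\|df\|_{2q}^2\|v\|_{2q'}^2\le CY^{1+1/q'}\|v\|_{W^{1,2}}^{2/q}.
$$
By Young's inequality, (5) implies

$$
Y'+\|dv\|_2^2\le CY^{1+q'}. \tag{11}
$$

In particular $(Y^{-q'})'\ge-C$, so
$$Y(t)^{-q'}\le Y(s)^{-q'}+C(s-t)\qquad(t<s<T).$$
Suppose $Y$ is unbounded on $[T/2,T)$. Let $s\uparrow T$ along a sequence on which $Y(s)\to\infty$. We get $Y(t)\ge c(T-t)^{-1/q'}$ for some $c>0$. Therefore, for all small $r$,
$$c\,r^{1/q}\le\int_{T-r}^TY\,dt=r+\delta(r)\le Cr^\alpha.$$
This is impossible because $1/q<\alpha$.

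So $Y$ is bounded on $[T/2,T)$, and integrating (11) gives (8). By Lemma 6, $T=\infty$. Uniqueness and regularity were proved in §2, and the energy is nonincreasing by (4). ∎

## 5. Rough data are not smoothed

We prove Proposition 2, working with (2). Put $\theta_0(x)=\sin x+|\sin x|^3$, and fix any $T<\infty$.

**Step 1: the solution of Theorem 1 is not smooth near any point with $x=0$.** By uniqueness, the solution is independent of $y$. Write $f=e^{i\theta}$ with $\theta(0)=\theta_0$. In this section put $z=\theta_x$ and $v=\theta_t$. Then

$$
z_x=wv,\qquad z_t=v_x,\qquad w_t=\beta z^2,\qquad wv_t-v_{xx}=-\beta z^2v. \tag{12}
$$

Since $\theta_0\in C^{2+\gamma}$, (L3) gives $z,v,w\in\mathcal C^\gamma(Q_T)$. Apply the interior estimate for the last equation in (12) to $v-v(x_0,t)$ on the cylinder $\{|x-x_0|<\sqrt t\}\times(t/2,t]$, rescaled to unit size. This function is $O(t^{\gamma/2})$ there, and the rescaled right-hand side is $O(t)$ in $\mathcal C^\gamma$. Hence
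$$\|v(t)\|_{C^2}\le Ct^{\gamma/2-1},$$
which is integrable in $t$.

Let $X_k=L^1(0,T;C^k)\cap L^\infty(Q_T)$. This space is an algebra, because
$$\|gh\|_{C^k}\le C\big(\|g\|_\infty\|h\|_{C^k}+\|h\|_\infty\|g\|_{C^k}\big).$$
We have just shown that $v\in X_2$. If $w\in C([0,T];C^k)$ with $k\le2$, then (12) gives successively $z_x\in X_k$, $z^2\in X_{k+1}$ and $w\in C([0,T];C^{k+1})$. Starting from $k=0$, we find that $w\in C([0,T];C^3)$ and $z,z_x,w_x\in X_2$.

By (12), $w_{xxt}=2\beta z_x^2+2\beta z(w_xv+wz_t)$. Therefore
$$
\partial_t\big(w_{xx}-\beta wz^2\big)=2\beta z_x^2+2\beta zw_xv-\beta^2z^4\in X_2.
$$
Integrating from time $0$, where $w=1$, shows that for every $t\in(0,T]$,
$$
\big(w_{xx}-\beta wz^2\big)(\cdot,t)+\beta(\theta_0')^2\in C^2.
$$
But
$$(\theta_0')^2=\cos^2x\,\big(1+6\sin x\,|\sin x|+9\sin^4x\big)$$
is not $C^2$ near $x=0$. So, for every $t>0$, the functions $w(\cdot,t)$ and $z(\cdot,t)$ cannot both be smooth near $x=0$.

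**Step 2: other weak solutions.** Suppose $(\tilde f,\tilde w)$ comes from a weak solution that has energy at most $E(0)$ and is smooth outside a finite subset of $\Sigma\times(0,\infty)$. Then it is smooth on $\Sigma\times(0,t_1]$ for some $t_1>0$.

As $t\downarrow0$, $\tilde f(t)\to f_0$ in $L^2$. The energy bound upgrades this to convergence in $W^{1,2}$. The initial condition for the conformal factor gives (3) for $(\tilde f,\tilde w)$ almost everywhere.

Locally write $\tilde f=e^{i(\theta+\eta)}$. The derivatives of $\eta$ are globally defined, $\|d\eta(t)\|_2\to0$ as $t\downarrow0$, and
$$\tilde w\eta_t-\Delta\eta=(w-\tilde w)v.$$
By (3) and the triangle inequality in $\mathbb R\oplus L^2(0,t;\mathbb R^2)$,
$$\big(\sqrt{\tilde w}-\sqrt w\big)^2\le\beta\int_0^t|d\eta|^2.$$
Multiply the equation for $\eta$ by $\eta_t$. Since $v$ and $w$ are bounded and $\tilde w\ge1$, we obtain
$$
\frac12\frac d{dt}\|d\eta\|_2^2\le\int_\Sigma\frac{(w-\tilde w)^2v^2}{4\tilde w}\le C\int_\Sigma\big(\sqrt{\tilde w}-\sqrt w\big)^2\le C\int_0^t\|d\eta\|_2^2.
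$$
Gronwall's inequality gives $d\eta=0$, and hence $\tilde w=w$, on $\Sigma\times(0,t_1]$. So $z$ and $w$ are smooth there, contradicting Step 1. ∎
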